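# A short proof of the integrated Varadhan formula for diffusions and their relaxations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ter Elst, Robinson and Sikora proved that the relaxation of a dominated, strongly local Markovian form is a diffusion whose semigroup satisfies $t\log(1_A,S_t1_B)\to-d(A;B)^2/4$. Their proof uses the wave equation to reduce the problem to a theorem of Hino and Ramírez. We give a direct proof from the textbook calculus of Dirichlet forms. The lower bound comes from one test function in the resolvent equation, an elementary comparison of different times, and one Laplace integral. Locality of the relaxation comes from cutting off approximating sequences.

## 1. Introduction

### The theorem

Let $X$ be a locally compact separable metric space and $\mu$ a Radon measure of full support. Functions are real. Forms are symmetric, nonnegative and densely defined in $L^2=L^2(X,\mu)$, whose norm is $\|\cdot\|$.

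A form $h$ is *strongly local* if $h(\varphi,\psi)=0$ whenever $\varphi,\psi\in D(h)$ have compact support and $\psi$ is constant near $\operatorname{supp}\varphi$. It is *Markovian* if for each $\varepsilon>0$ there is a nondecreasing 1-Lipschitz map $F_\varepsilon:\mathbb R\to[-\varepsilon,1+\varepsilon]$, equal to the identity on $[0,1]$, such that $F_\varepsilon(u)\in D(h)$ and $h(F_\varepsilon(u))\le h(u)$ for all $u\in D(h)$. The *relaxation* $h_0$ is the largest closed form below $h$. A *diffusion* is a regular, strongly local Dirichlet form.

For a diffusion $(\mathcal E,\mathcal F)$ with energy measure $\Gamma$, put
$$
D_0=\{\psi\in\mathcal F_{\rm loc}\cap L^\infty:\ \Gamma(\psi)\le\mu\},\qquad
d(A;B)=\sup_{\psi\in D_0}\Big(\operatorname*{ess\,inf}_A\psi-\operatorname*{ess\,sup}_B\psi\Big)\in[0,\infty].
$$
The condition $\Gamma(\psi)\le\mu$ is written $|||\widehat{\mathcal I}_\psi|||\le1$ in [ERS], where $\widehat{\mathcal I}_\psi(\varphi)=\int\varphi\,d\Gamma(\psi)$. The diffusion satisfies *Condition L* if
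$$
\delta(x,y)=\sup\{|\psi(x)-\psi(y)|:\ \psi\in D_0\cap C(X)\}
$$
is a metric that induces the topology of $X$ and has relatively compact balls.

**Main Theorem** ([ERS, Theorem 2.2]). *Let $l$ be a diffusion satisfying Condition L, and let $\mathfrak A=D(l)\cap L^\infty$. Let $h$ be a form such that*

**(H)** *$\mathfrak A$ is dense in $D(h)$, the restriction $h|_{\mathfrak A}$ is strongly local and Markovian, and $h\le\lambda l$ on $\mathfrak A$ for some $\lambda>0$.*

*Then $h_0$ is a diffusion. For all relatively compact measurable $A,B\subset X$, its semigroup $S$ and its distance $d$ satisfy*
$$
\lim_{t\downarrow0}\,t\log(1_A,S_t1_B)=-\tfrac14\,d(A;B)^2. \tag{1}
$$

In [ERS] the density of $\mathfrak A$ is implicit in the statement and explicit in the class $\mathcal C_l$ of forms for which the theorem is proved. It cannot be omitted. The form $\int|u'|^2+|u(0+)-u(0-)|^2$ on $H^1(\mathbb R\setminus\{0\})$ is closed and extends the Dirichlet integral on $H^1(\mathbb R)$, but it is not regular.

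### Previous proofs

The pointwise version of (1) is due to Varadhan [V], and to Norris [N] on Lipschitz manifolds. Building on Ramírez [R], Hino and Ramírez [HR] proved (1) for conservative local Dirichlet forms on probability spaces. Ariyoshi and Hino [AH] extended it to all strongly local symmetric Dirichlet forms on $\sigma$-finite measure spaces, with no topology.

To my knowledge, all proofs of the lower bound for general diffusions follow the scheme of these papers. So do the later extensions by Hino and Matsuura [HM] and by Ohta and Suzuki [OS]. One studies the nonlinear parabolic equation for $-t\log S_t1_B$, composes with specially chosen concave truncations, averages in time and takes weak limits. One then obtains the sharp bound for the limit and removes the time average by a Tauberian argument.

The proof in [ERS] takes the theorem of [HR] as an input and adds more than twenty auxiliary statements. It truncates the form, regularizes it by viscosity, compares the resulting operators through finite propagation speed for the wave equation, and proves convergence of their distances. The same machinery is used to show that $h_0$ is strongly local. That assertion is not covered by [AH], and locality can be lost under relaxation in general [Mo, Example 6.1.1].

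### What is new

We prove the following two statements independently of each other. Together they give the Main Theorem.

**Theorem A.** *Formula (1) holds for every diffusion and all measurable sets $A,B$ of finite measure.*

**Theorem B.** *Let $l$ be a diffusion with $\delta(x,y)>0$ whenever $x\ne y$. If $h$ satisfies (H), then $h_0$ is a diffusion.*

The statement of Theorem A is known from [AH]; our contribution is its proof. Theorem B is stronger than the corresponding assertion of [ERS], since it uses only one part of Condition L, the separation of points.

The main simplification is to take the logarithm of the resolvent instead of the semigroup. Formally, if $u=k^2(k^2-\Delta)^{-1}1_B$, then $w=-k^{-1}\log u$ satisfies
$$
|\nabla w|^2\le1+k^{-1}\Delta w .
$$
There is no time derivative to control, and the sharp constant $1$ appears at once. Lemma 4 and a Laplace integral then lead back to the semigroup.

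We use no result of [ERS], [R], [HR] or [AH]. We also need no Tauberian theorem, no wave equation and no approximation of semigroups or distances.

Several ingredients are classical. Lemma 1 is the Davies–Gaffney argument [G, D], included for completeness. Approaching small-time asymptotics through the resolvent goes back to [V], and the logarithmic test function is Moser's [M]. Letting the semigroup act on the other indicator function, as in Lemma 4, is also a step in [HR]. Cutting off recovery sequences is standard in De Giorgi's $\Gamma$-convergence [DM]. The sine–cosine identity in Section 4 is the IMS localization formula, used as in the usual proof of the domination principle for energy measures (see [Mo]).

## 2. Standard facts

Let $(\mathcal E,\mathcal F)$ be a diffusion with self-adjoint operator $H\ge0$ and semigroup $S_t=e^{-tH}$. Give $\mathcal F$ the form norm, and write
$$
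\mathcal C=\mathcal F\cap C_c(X),\qquad \mathcal F^b_{\rm loc}=\mathcal F_{\rm loc}\cap L^\infty .
$$
We use the following facts from [FOT, §§1.4 and 3.2].

**(F1)** If $f\in L^2$ and $0\le f\le1$, then $0\le S_tf\le1$. Composition with a 1-Lipschitz function vanishing at $0$ preserves $\mathcal F$ and does not increase $\mathcal E$. For $u\in\mathcal F$, the truncations $(-n)\vee u\wedge n$ converge to $u$ in $\mathcal F$. The space $\mathcal F\cap L^\infty$ is an algebra. For $K$ compact and $U\supset K$ open, there is $\chi\in\mathcal C$ with $\chi=1$ on $K$ and $\operatorname{supp}\chi\subset U$.

Consequently $\mathcal F^b_{\rm loc}$ is an algebra containing the constants. It is stable under composition with $C^1$ functions, and $\mathcal C\cdot\mathcal F^b_{\rm loc}\subset\mathcal F$.

**(F2)** The energy measure $\Gamma(u,v)$ is symmetric and bilinear on $\mathcal F_{\rm loc}$, and $\Gamma(u)=\Gamma(u,u)$ is a positive Radon measure. It satisfies the Cauchy–Schwarz inequality, and $\Gamma(u,v)$ vanishes on any open set on which $u$ is constant. For $u,v\in\mathcal F$ we have $\mathcal E(u,v)=\Gamma(u,v)(X)$. For $u,v,w\in\mathcal F^b_{\rm loc}$ and $F\in C^1(\mathbb R)$,
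$$
\Gamma(uv,w)=u\,\Gamma(v,w)+v\,\Gamma(u,w),\qquad \Gamma(F(u),w)=F'(u)\,\Gamma(u,w).
$$
As usual, functions integrated against energy measures are taken quasi-continuous. Bounds on them that hold $\mu$-a.e. then hold a.e. for every energy measure.

By regularity, every function in $C_c(X)$ is a uniform limit of elements of $\mathcal C$ supported in a fixed compact set. Hence $\Gamma(\psi)\le\mu$ as soon as $\int\chi^2\,d\Gamma(\psi)\le\|\chi\|^2$ for all $\chi\in\mathcal C$.

In Section 4 we also use the description of the relaxation as a lower semicontinuous envelope [S]. With the convention $h_0=\infty$ outside $D(h_0)$,
$$
h_0(u)=\min\Big\{\liminf_{n\to\infty}h(u_n):\ u_n\in D(h),\ u_n\to u\text{ in }L^2\Big\}. \tag{2}
$$

## 3. Proof of Theorem A

Write $d=d(A;B)$. If $A$ or $B$ is null, both sides of (1) equal $-\infty$. So assume $0<\mu(A),\mu(B)<\infty$.

### The upper bound

**Lemma 1.** *For $f\in L^2(A)$, $g\in L^2(B)$ and $t>0$, we have $|(f,S_tg)|\le e^{-d^2/(4t)}\|f\|\,\|g\|$.*

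*Proof.* Let $\psi\in D_0$, $a\ge0$ and $m=e^{a\psi}$. For $v\in\mathcal C$, (F2) and $\Gamma(\psi)\le\mu$ give $\mathcal E(m^2v)\le C(\mathcal E(v)+\|v\|^2)$, with $C$ independent of $v$, and
$$
\mathcal E(v,m^2v)=\mathcal E(mv)-a^2\int m^2v^2\,d\Gamma(\psi)\ge-a^2\|mv\|^2 .
$$
By density, $m^2v\in\mathcal F$ and $\mathcal E(v,m^2v)\ge-a^2\|mv\|^2$ for all $v\in\mathcal F$. Taking $v=S_tg$ gives
$$
\tfrac{d}{dt}\|mS_tg\|^2=-2\mathcal E(v,m^2v)\le2a^2\|mS_tg\|^2 .
$$
Therefore
$$
|(f,S_tg)|\le e^{a^2t}\|m^{-1}f\|\,\|mg\|
\le\exp\Big(a^2t-a\big(\operatorname*{ess\,inf}_A\psi-\operatorname*{ess\,sup}_B\psi\big)\Big)\|f\|\,\|g\| .
$$
Optimize over $\psi$ and take $a=d/(2t)$, or $a=1$ if $d=\infty$. ∎

### The logarithm of the resolvent

**Lemma 2.** *Let $w_n\in\mathcal F^b_{\rm loc}$ be uniformly bounded, and suppose that $\limsup_n\int\chi^2\,d\Gamma(w_n)\le\|\chi\|^2$ for every $\chi\in\mathcal C$. Then a subsequence converges weak-$*$ in $L^\infty$ to an element of $D_0$.*

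*Proof.* Since $L^1$ is separable, we may assume that $w_n\to w$ weak-$*$. For $\zeta\in\mathcal C$,
$$
\mathcal E(\zeta w_n)\le2\int\zeta^2\,d\Gamma(w_n)+2\|w_n\|_\infty^2\,\mathcal E(\zeta).
$$
So $\zeta w_n$ is bounded in $\mathcal F$. Hence $\zeta w\in\mathcal F$ and $\zeta w_n\to\zeta w$ weakly in $\mathcal F$. In particular $w\in\mathcal F^b_{\rm loc}$.

Given $\chi\in\mathcal C$, choose $\zeta=1$ near $\operatorname{supp}\chi$. The nonnegative quadratic form $v\mapsto\int\chi^2\,d\Gamma(v)$ is continuous on $\mathcal F$, hence weakly lower semicontinuous. Applying this to $\zeta w_n$ gives $\int\chi^2\,d\Gamma(w)\le\|\chi\|^2$. ∎

For $k>0$ put
$$
u_k=k^2(k^2+H)^{-1}1_B=k^2\int_0^\infty e^{-k^2s}S_s1_B\,ds .
$$
Then $u_k\in\mathcal F$ and $0\le u_k\le1$. Also $u_k\to1_B$ in $L^2$ as $k\to\infty$.

**Lemma 3.** *Let $M>0$. If $e^{kM}u_k\to0$ in measure on $A$ along some sequence $k\to\infty$, then $d\ge M$.*

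*Proof.* Put
$$
z_k=u_k+e^{-kM},\qquad w_k=-k^{-1}\log z_k=M-k^{-1}\log(1+e^{kM}u_k).
$$
Then $w_k\in\mathcal F^b_{\rm loc}$ and $-k^{-1}\log2\le w_k\le M$. Along the given sequence, $w_k\to M$ in measure on $A$ and $w_k\to0$ in measure on $B$.

Let $\chi\in\mathcal C$, and test the resolvent equation with the nonnegative function $v=\chi^2/z_k\in\mathcal F$. Since $\Gamma(u_k,\cdot)=-kz_k\Gamma(w_k,\cdot)$, we get
$$
k^2\int\chi^2\,d\Gamma(w_k)+2k\int\chi\,d\Gamma(w_k,\chi)
=-\mathcal E(u_k,v)=k^2(u_k-1_B,v)\le k^2\|\chi\|^2 .
$$
By Cauchy–Schwarz, $I=\big(\int\chi^2\,d\Gamma(w_k)\big)^{1/2}$ satisfies $I^2\le\|\chi\|^2+2k^{-1}\mathcal E(\chi)^{1/2}I$. Hence
$$
I\le\|\chi\|+2k^{-1}\mathcal E(\chi)^{1/2}.
$$
Lemma 2 now gives a weak-$*$ limit $w\in D_0$. It equals $M$ a.e. on $A$ and $0$ a.e. on $B$, so $d\ge M$. ∎

### From one time to earlier times

**Lemma 4.** *Fix $0<\theta<1$. There are measurable sets $A_t\subset A$, with $\mu(A\setminus A_t)\to0$ as $t\downarrow0$, such that*
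$$
(1_{A_t},S_s1_B)\le2\,(1_A,S_t1_B)\qquad\text{for }0<s\le\theta t .
$$

*Proof.* Let $f=1_A$, and define the $L^2$ function
$$
g_t=|S_tf-f|+\int_{(1-\theta)t}^t|HS_\tau f|\,d\tau .
$$
By the spectral theorem and dominated convergence, $\|\tau HS_\tau f\|\to0$ as $\tau\downarrow0$. Thus
$$
\|g_t\|\le\|S_tf-f\|+\log\frac1{1-\theta}\cdot\sup_{0<\tau\le t}\|\tau HS_\tau f\|\longrightarrow0 .
$$
So the sets $A_t=A\cap\{g_t\le\frac12\}$ satisfy $\mu(A\setminus A_t)\to0$.

For $0<s\le\theta t$ we have $S_{t-s}f=S_tf+\int_{t-s}^tHS_\tau f\,d\tau$, and hence $|S_{t-s}f-f|\le g_t$ a.e. Since also $S_{t-s}f\ge0$, it follows that $1_{A_t}\le2S_{t-s}1_A$. Take the inner product with $S_s1_B\ge0$ and use symmetry. ∎

### The lower bound

Lemma 1 gives $\limsup_{t\downarrow0}t\log(1_A,S_t1_B)\le-d^2/4$. Suppose that (1) fails. Then $d<\infty$, and there is $r>d$ such that
$$
(1_A,S_t1_B)\le e^{-r^2/(4t)} \tag{3}
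$$
along a sequence $t\downarrow0$. Fix $\rho\in(d,r)$, and take the sets $A_t$ of Lemma 4 with $\theta=\rho/r$.

For $t$ in the sequence, put $k=r/(2t)$. The substitution $s=\sigma/(2k)$ gives
$$
(1_{A_t},u_k)=\frac k2\int_0^\infty e^{-k\sigma/2}\,(1_{A_t},S_{\sigma/(2k)}1_B)\,d\sigma .
$$
Note that $s\le\theta t$ means $\sigma\le\rho$, and that $r^2/(4t)=kr/2$. We apply Lemma 1 for all $\sigma$, and Lemma 4 together with (3) for $\sigma\le\rho$. With $C=\max\{2,\sqrt{\mu(A)\mu(B)}\}$, this yields
$$
(1_{A_t},S_{\sigma/(2k)}1_B)\le Ce^{-kb(\sigma)/2},\qquad
b(\sigma)=\begin{cases}\max\{d^2/\sigma,\ r\},&\sigma\le\rho,\\ d^2/\sigma,&\sigma>\rho.\end{cases}
$$
The numbers $\sigma$ and $b(\sigma)$ have product at least $d^2$, and the larger of them is at least $\rho$. Since $x\mapsto x+d^2/x$ increases for $x>d$,
$$
\frac{\sigma+b(\sigma)}2\ \ge\ R:=\frac12\Big(\rho+\frac{d^2}\rho\Big)\ >\ d .
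$$
Therefore
$$
(1_{A_t},u_k)\le\frac{Ck}2\int_0^\infty e^{-k\max\{R,\,\sigma/2\}}\,d\sigma=C(kR+1)e^{-kR}.
$$
Choose $M\in(d,R)$. Along our sequence, $\int_{A_t}e^{kM}u_k\,d\mu\to0$ and $\mu(A\setminus A_t)\to0$. So $e^{kM}u_k\to0$ in measure on $A$. Lemma 3 gives $d\ge M$, a contradiction. This proves Theorem A. ∎

## 4. Proof of Theorem B

In this section $\mathcal C=D(l)\cap C_c(X)$, and $\Gamma$ is the energy measure of $l$. By (H) and the regularity of $l$, the space $\mathcal C$ is dense in $D(h)$. So, by (2), each $u\in D(h_0)$ has a *recovery sequence* $u_n\in\mathcal C$, meaning that $u_n\to u$ in $L^2$ and $h(u_n)\to h_0(u)$.

**Step 1: $h_0$ is a regular Dirichlet form.** Let $(u_n)$ be a recovery sequence for $u$. Then $F_{1/n}(u_n)\to0\vee u\wedge1$ in $L^2$, so (2) gives $h_0(0\vee u\wedge1)\le h_0(u)$. Thus $h_0$ is a Dirichlet form.

Moreover $h_0(u_n)\le h(u_n)$ is bounded, so $u_n\to u$ weakly in $D(h_0)$. The subspace $\mathcal C$ is therefore weakly dense, and hence dense, in $D(h_0)$. It is dense in $C_0(X)$ because $l$ is regular.

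**Step 2: a localization inequality.** We claim that for all $u,\alpha\in\mathcal C$,
$$
h(u\cos\alpha)+h(u\sin\alpha)\le h(u)+\lambda\int u^2\,d\Gamma(\alpha). \tag{4}
$$

On $\mathfrak A$ we have $l\le h+l\le(1+\lambda)l$. So $(h+l)|_{\mathfrak A}$ is closable, and its closure $e$ has domain $D(l)$ and an equivalent form norm. Step 1, applied to $(h+l)|_{\mathfrak A}$, shows that $e$ is a regular Dirichlet form. Strong locality passes from $\mathfrak A$ to $D(l)$ by the truncations in (F1). Thus $e$ is a diffusion.

For $\mathcal E=e$ or $\mathcal E=l$, with energy measure $\Gamma_{\mathcal E}$, and for $n\in\mathbb N$, (F2) gives
$$
\mathcal E(u\cos n\alpha)+\mathcal E(u\sin n\alpha)=\mathcal E(u)+n^2\int u^2\,d\Gamma_{\mathcal E}(\alpha).
$$
Subtract the two identities and use $h\le\lambda l$. For a number $q$ independent of $n$, we obtain
$$
h(u)+n^2q=h(u\cos n\alpha)+h(u\sin n\alpha)\le\lambda\,l(u)+\lambda n^2\int u^2\,d\Gamma(\alpha).
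$$
Letting $n\to\infty$ shows that $q\le\lambda\int u^2\,d\Gamma(\alpha)$. The equality for $n=1$ then gives (4).

**Step 3: cut-off functions.** Let $\mathcal L$ be the set of $g\in D(l)_{\rm loc}\cap C_b(X)$ such that $\Gamma(g)\le C\mu$ for some constant $C$. By (F2), $\mathcal L$ is an algebra containing the constants. By hypothesis it separates points. We claim:

*For $K$ compact and $U\supset K$ open, there is $\alpha\in\mathcal C\cap\mathcal L$ with $\operatorname{supp}\alpha\subset U$ and $\alpha=\pi/2$ near $K$.*

We may assume that $\overline U$ is compact. The Stone–Weierstrass theorem gives $g\in\mathcal L$ with $g>2$ on $K$ and $g<1$ on $\partial U$. Then $K'=\overline U\cap\{g\ge1\}$ is a compact subset of $U$. Take $\chi\in\mathcal C$ with $\chi=1$ on $K'$ and $\operatorname{supp}\chi\subset U$. Take $F\in C^1(\mathbb R)$ with $F=0$ on $(-\infty,1]$ and $F=\pi/2$ on $[2,\infty)$.

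The function $\alpha=\chi F(g)\in\mathcal C$ equals $F(g)$ on $U$ and vanishes on $X\setminus K'$. These two open sets cover $X$, so $\alpha\in\mathcal L$. The claim follows.

**Step 4: strong locality.** Let $\varphi,\psi\in D(h_0)$ have compact support, and let $\psi$ equal a constant $c$ on an open set $U\supset K:=\operatorname{supp}\varphi$. By Step 3, choose $\alpha$ for the pair $(K,U)$, and then $\beta$ for the pair $(\operatorname{supp}\alpha,U)$. Take recovery sequences $\varphi_n$ and $\psi_n$, and put
$$
\varphi_n'=\varphi_n\sin\alpha,\qquad\psi_n'=\psi_n\cos\beta+c\,(1-\cos\beta).
$$
These functions lie in $\mathcal C$ and converge in $L^2$ to $\varphi$ and $\psi$. Since $\psi_n'=c$ near $\operatorname{supp}\varphi_n'$, we have $h(\varphi_n',\psi_n')=0$.

Now $\Gamma(\alpha)\le C1_{X\setminus K}\,\mu$, and $\varphi_n\to0$ in $L^2(X\setminus K)$. So (4) gives $\limsup_nh(\varphi_n')\le h_0(\varphi)$. Since $\Gamma(\beta)\le C\mu$, (4) also gives $N:=\sup_nh(\psi_n')<\infty$. By (2), for every $s\in\mathbb R$,
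$$
h_0(\varphi+s\psi)\le\liminf_n\big(h(\varphi_n')+s^2h(\psi_n')\big)\le h_0(\varphi)+Ns^2 .
$$
Hence $2s\,h_0(\varphi,\psi)\le Ns^2$ for all real $s$, which forces $h_0(\varphi,\psi)=0$. This proves Theorem B. ∎

**Proof of the Main Theorem.** Condition L implies that $\delta(x,y)>0$ for $x\neq y$, so $h_0$ is a diffusion by Theorem B. Relatively compact sets have finite measure, so Theorem A applied to $h_0$ gives (1). ∎

## 5. The two consequences stated in [ERS]

For completeness we also derive Corollary 2.4 and Theorem 2.5 of [ERS], essentially as is done there. Let $P_A$ denote multiplication by $1_A$.

**Corollary 5.** *For every diffusion and all measurable $A,B\subset X$,*
$$
\lim_{t\downarrow0}t\log\|P_AS_tP_B\|_{2\to2}=-\tfrac14\,d(A;B)^2 .
$$

*Proof.* We may assume that neither set is null. The proof of Lemma 1 does not use finiteness of $\mu(A)$ or $\mu(B)$, so it gives the upper bound.

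Take sets $A_n\uparrow A$ and $B_n\uparrow B$ of finite positive measure. By Theorem A, the lower limit is at least $-d(A_n;B_n)^2/4$ for each $n$. It remains to show that $0<M<\inf_nd(A_n;B_n)$ implies $M\le d(A;B)$.

Choose $\psi_n\in D_0$ with $\operatorname{ess\,inf}_{A_n}\psi_n-\operatorname{ess\,sup}_{B_n}\psi_n>M$. Composing with a suitable 1-Lipschitz $C^1$ function gives $w_n\in D_0$ with $0\le w_n\le M$, $w_n=M$ on $A_n$ and $w_n=0$ on $B_n$. Lemma 2 yields $w\in D_0$ with $w=M$ on $A$ and $w=0$ on $B$. ∎

**Corollary 6.** *Let a diffusion satisfy Condition L and $D_0\subset C(X)$. Suppose that its semigroup has a continuous kernel $K$, and that for some $\nu,\omega,T>0$,*
$$
K_s(x;y)\le K_t(x;z)\,(t/s)^\nu\,e^{\omega(1+\delta(y,z)^2/(t-s))}
$$
*for all $0<s<t\le T$ and $x,y,z\in X$. Then $\lim_{t\downarrow0}t\log K_t(x;y)=-\delta(x,y)^2/4$ for all $x,y\in X$.*

*Proof.* Let $A$ and $B$ be the open $\delta$-balls of radius $\varepsilon<1/2$ about $x$ and $y$. Elements of $D_0$ are continuous and 1-Lipschitz for $\delta$, so
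$$
\delta(x,y)-2\varepsilon\le d(A;B)\le\delta(x,y).
$$
The kernel is symmetric, so we may apply the hypothesis once in each variable, with time step $\varepsilon t$. For small $t$, $x'\in A$ and $y'\in B$, this gives
$$
C_\varepsilon^{-1}e^{-2\omega\varepsilon/t}K_{(1-2\varepsilon)t}(x';y')\le K_t(x;y)\le C_\varepsilon e^{2\omega\varepsilon/t}K_{(1+2\varepsilon)t}(x';y').
$$
Integrate over $A\times B$, apply Theorem A, and let $\varepsilon\downarrow0$. ∎
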